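\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\xc}{\mathsf{xc}}
\newcommand{\STAB}{\mathsf{STAB}}
\newcommand{\EDGE}{\mathsf{EDGE}}
\newcommand{\abip}{\alpha_{\mathsf b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\title{The Extension Complexity of Bipartite Stable Set Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many linear inequalities are needed, with auxiliary variables, to describe the stable set polytope of a bipartite graph on $n$ vertices. The best known upper bound is $O(n^2/\lg n)$, due to Aprile, Faenza, Fiorini, Huynh, and Macchia (WG'17), who derived it from the same bound of Fiorini, Kaibel, Pashkovich, and Theis for edge polytopes. Both come from biclique covers, which cannot give more. We show that neither bound is tight: $O(n^2(\lg\lg n)^4/\lg^2 n)$ inequalities suffice for every graph, and such a formulation can be found in expected polynomial time. The improvement carries over to order polytopes, to stable set polytopes of comparability graphs, and to the standard relaxation of vertex cover. We also determine the typical case up to polylogarithmic factors: for almost all bipartite graphs, $O(n\lg^4 n)$ inequalities suffice. Both results need constraints with many variables, since formulations with bounded-width constraints and small coefficients have size $\Omega(n^2/\lg n)$ for almost all graphs. Whether the worst case is $n^{2-\Omega(1)}$ is not decided here.
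\end{abstract}

\section{Introduction}\label{sec:intro}

How large must a linear program for maximum-weight stable set in a bipartite graph be? Let $G=(X\sqcup Y,E)$ be a bipartite graph with $n$ vertices, and let $\STAB(G)$ be the convex hull of the indicator vectors of its stable sets. By total unimodularity,
\begin{equation}\label{eq:stab}
\STAB(G)=\bigl\{x\in[0,1]^{X\sqcup Y} : x_a+x_b\le 1 \text{ for all } ab\in E\bigr\}.
\end{equation}
This description has one facet-defining inequality per edge, so a smaller one must use additional variables.

\begin{definition}[Extended formulation]
An \emph{extended formulation} of a polyhedron $P\subseteq\R^d$ is a system of linear inequalities and equations in variables $(x,z)\in\R^d\times\R^k$ whose solution set projects onto $P$. The \emph{extension complexity} $\xc(P)$ is the least number of inequalities in such a system.
\end{definition}

We use \emph{size} for the total number of inequalities and equations in a system, so $\xc(P)$ is at most the size of any formulation of $P$. Throughout, $\lg$ is the binary logarithm.

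Aprile, Faenza, Fiorini, Huynh, and Macchia~\cite{AFFHM} proposed bipartite stable set polytopes as a test for the methods of the area, because their extension complexity is confined between $n$ and $n^2$. They proved a lower bound of $\Omega(n\lg n)$ for incidence graphs of projective planes and an upper bound of $O(n^2/\lg n)$ for all bipartite graphs. The upper bound is the dual form of a result of Fiorini, Kaibel, Pashkovich, and Theis~\cite[Lemma~3.4]{FKPT} on the \emph{edge polytope} $\EDGE(G)$, the convex hull of the indicator vectors of the edges of a graph. To our knowledge, neither upper bound has been improved.

Both proofs cover the edges by bicliques and spend one inequality per vertex of each biclique. The bound $\Theta(n^2/\lg n)$ is tight for such covers~\cite{CES,Tuza}. In fact, counting shows that it is tight for any formulation built from short constraints with small coefficients (Proposition~\ref{prop:counting}). This leaves the question of whether $n^2/\lg n$ is the true worst case for linear programming. We show that it is not.

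\subsection{Our results}

Our main result saves almost another logarithmic factor for every graph.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
For every bipartite graph $G$ with $n$ vertices,
\[
\xc(\STAB(G))=O\!\left(\frac{n^2(\lg\lg n)^4}{\lg^2 n}\right).
\]
Moreover, an extended formulation of this size with coefficients in $\{0,\pm1\}$ can be constructed by a Las Vegas algorithm in expected polynomial time.
\end{restatable}

For most graphs the saving is far larger. The \emph{bipartite independence number} $\abip(G)$ is the largest $t$ such that some stable set has $t$ vertices in each of $X$ and $Y$.

\begin{restatable}{theorem}{thmtypical}\label{thm:typical}
If $G$ is a bipartite graph with $n$ vertices and $\abip(G)\le t$, where $t\ge1$, then $\xc(\STAB(G))=O(nt^3\lg n)$. In particular, a uniformly random bipartite graph with $n$ vertices on each side satisfies $\xc(\STAB(G))=O(n\lg^4 n)$ with probability $1-o(1)$.
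\end{restatable}

The extension complexity of a polytope is at least its dimension, so the second statement is tight up to the factor $\lg^4 n$. Thus random graphs, which are the hardest inputs for biclique covers, are nearly the easiest ones for linear programming.

We do not determine the worst-case exponent. In particular, our results do not answer the question, raised by Hrube\v{s} and Talebanfard~\cite{HT}, of whether $O(n^c)$ inequalities always suffice for some $c<2$.

\subsection{Further applications}\label{sec:applications}

Several other polytopes inherit these bounds. The \emph{double cover} of a graph $G$ is the bipartite graph with two copies $v^L,v^R$ of each vertex $v$, and with edges $u^Lv^R$ and $v^Lu^R$ for each edge $uv$.

\begin{corollary}\label{cor:edge}
Every graph $G$ with $n$ vertices and at least one edge satisfies $\xc(\EDGE(G))=O(n^2(\lg\lg n)^4/\lg^2 n)$. Almost all graphs satisfy $\xc(\EDGE(G))=O(n\lg^4 n)$.
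\end{corollary}
\begin{proof}
Let $H=(X\sqcup Y,E)$ be the double cover of $G$. Adding the two coordinates of each vertex maps $\EDGE(H)$ onto $\EDGE(G)$, so it suffices to treat $H$. By the weighted form of Hall's theorem, a vector $y\ge0$ with $y(X)=y(Y)=1$ lies in $\EDGE(H)$ if and only if $y(A)\le y(N(A))$ for all $A\subseteq X$. Since $A\cup(Y\setminus N(A))$ is stable and every maximal stable set has this form, the condition says that $\langle y,x\rangle\le1$ for all $x\in\STAB(H)$.

Martin's duality lemma (\cite{Martin}, see also~\cite{AFFHM}) states that for every nonempty polyhedron $Q$, the set $\{y:\langle y,x\rangle\le1\text{ for all }x\in Q\}$ has extension complexity at most $\xc(Q)+1$. Hence $\xc(\EDGE(H))\le\xc(\STAB(H))+2n+1$, and Theorem~\ref{thm:main} gives the first claim.

For the second claim, let $t:=\lceil2\lg n\rceil$. If $\abip(H)\ge2t$, then $G$ has two disjoint sets of $t$ vertices with no edge between them. In a random graph this has probability at most $\binom nt^2 2^{-t^2}=o(1)$, so Theorem~\ref{thm:typical} applies.
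\end{proof}

\begin{corollary}\label{cor:others}
Each of the following has extension complexity $O(n^2(\lg\lg n)^4/\lg^2 n)$:
\begin{enumerate}[label=(\roman*)]
\item the vertex cover relaxation $\{x\in[0,1]^V: x_u+x_v\ge1\text{ for all }uv\in E\}$ of any $n$-vertex graph;
\item the order polytope $\{x\in[0,1]^P: x_u\le x_v\text{ whenever }u\prec v\}$ of any $n$-element poset $P$;
\item the stable set polytope of any $n$-vertex comparability graph.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), require that the vector with $1-x_v$ at both $v^L$ and $v^R$ lie in the stable set polytope of the double cover.

For (ii) and (iii), let $H$ have an edge $u^Lv^R$ whenever $u\prec v$. For (ii), require that the vector with $x_v$ at $v^L$ and $1-x_v$ at $v^R$ lie in $\STAB(H)$.

For (iii), the polytope consists of the vectors $x\ge0$ that give every chain weight at most $1$~\cite{Stanley}. A vector $x\ge0$ has this property if and only if there is $\sigma\ge0$ with $\sigma_v+x_v\le1$ for all $v$ and $\sigma_u+x_u\le\sigma_v$ whenever $u\prec v$. Indeed, one can take $\sigma_v$ to be the largest weight of a chain strictly below $v$, and conversely the inequalities telescope along a chain. These conditions say that the vector with $\sigma_v+x_v$ at $v^L$ and $1-\sigma_v$ at $v^R$ lies in $\STAB(H)$.

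In each case, Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Why count constraints?}

The number of inequalities is a natural measure because, by Yannakakis' theorem~\cite{Yannakakis}, it equals the nonnegative rank of the slack matrix. For~\eqref{eq:stab}, the relevant matrix has a row for each edge and a column for each stable set, and its entry is $1$ if the two are disjoint and $0$ otherwise. Our theorems therefore give nonnegative factorizations of this matrix, and they limit what any lower-bound method for it can prove.

They do not shorten the description of the linear program in bits, which must be $\Omega(n^2)$ for most graphs. The saving comes from constraints that handle many edges at once.

\subsection{Related work}

The closest results are the $O(n^2/\lg n)$ bounds of~\cite{FKPT,AFFHM} discussed above. Two weaker requirements allow much smaller descriptions. Bipartite stable set polytopes have semidefinite lifts of order $n+1$, given by the theta body~\cite{GLS}. Hrube\v{s} and Talebanfard~\cite{HT} showed that $O(n)$ linear inequalities suffice if one only asks for a polytope with the same $0/1$ points as $\EDGE(G)$.

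Krapivin, Przybocki, and Subercaseaux~\cite{KPS} recently showed that the stable sets of a graph have a CNF encoding with $O(n^2(\lg\lg n)^3/\lg^2 n)$ clauses that can be constructed in polynomial time. They also give encodings with $n^2/2^{\Omega(\sqrt{\lg n})}$ clauses, without an efficient construction. We use two techniques from their first bound. One is to remove sparse rectangles recursively until the remaining pieces have no large empty rectangle. The other is to hash the smaller side of a stable set and tabulate the possible contents of groups of hash positions. A CNF encoding only has to be correct on $0/1$ points, however, and its linear relaxation is in general not exact. Section~\ref{sec:overview} explains where this matters and what we do instead.

Combining a regularity-type decomposition with table lookup goes back to Bansal and Williams~\cite{BW}. Table lookup for Boolean matrices is due to Lupanov~\cite{Lupanov} and Arlazarov, Dinic, Kronrod, and Faradzev~\cite{ADKF}, and its sparse version to Nechiporuk~\cite{Nechiporuk} (see also~\cite{FM}). We also use Balas' formulation for a union of polytopes~\cite{Balas} and the fingerprint argument of Kleitman and Winston~\cite{KW}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:typical} are self-contained.

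\section{Technical Overview}\label{sec:overview}

\subsection{Slots and tables}

Partition $X$ into \emph{slots} of about $K$ vertices. For each slot $J$, introduce a probability distribution over the possible intersections of a stable set with $J$. Then one inequality handles all edges between $J$ and a vertex $b\in Y$: the probability that $b$ is chosen, plus the probability that the intersection contains a neighbor of $b$, is at most $1$. There are about $n^2/K$ such inequalities, but each slot also needs a table of its possible intersections. If all $2^K$ subsets are listed, then $K=O(\lg n)$, and we recover the known bound.

Now suppose that every stable set occupies at most a $1/q$ fraction of one side. A typical slot on that side then meets the set in $K/q$ vertices. Tables of subsets of this size remain affordable up to $K\approx q\lg n/\lg\lg n$. Removing sparse rectangles gives pieces where this holds with $q\approx\lg n/(\lg\lg n)^2$, which accounts for the second logarithm.

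\subsection{Overfull slots}

The difficulty is that a formulation must contain \emph{every} stable set, and a small stable set may fill a slot completely. The encoding of~\cite{KPS} avoids this by letting each chosen vertex select one of $d$ hash positions. In a linear program, that choice becomes $x_a\le\sum_{j\le d}h_{a,j}$ together with $h_{a,j}+x_b\le1$. These imply only $x_a+dx_b\le d$, which is not the edge inequality. Alternatively, one can take a union over many partitions, as we do for Theorem~\ref{thm:typical}. That costs a factor equal to the number of partitions, which is too much when the whole gain is logarithmic.

Our solution uses one partition of each side. The point is that an overfull slot carries information about the other side. If a stable set has more than $\ell$ vertices in one slot of $X$, then a few of those vertices already dominate all but a $1/q$ fraction of $Y$. So the stable set meets $Y$ inside a small \emph{container}, and there are only $n^{1+o(1)}$ containers. A container may still overfill some slots of $Y$. However, after partitioning $Y$ at random, the overfull intersections that can arise from containers are so few that we can add all of them to the tables. Every stable set is then represented by the tables on $X$ or by the tables on $Y$. If the domination step fails, we obtain a sparse rectangle, which we remove.

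\section{Formulations from Tables}\label{sec:tables}

In this section, we set up the building blocks and prove Theorem~\ref{thm:typical}. Fix a bipartite graph $G=(X\sqcup Y,E)$ with $n$ vertices. For $U\subseteq X$ and $W\subseteq Y$, let $E(U,W)$ be the set of edges in the \emph{rectangle} $U\times W$.

\begin{definition}
A \emph{system for} $E'\subseteq E$ is a linear system, in the variables $(x_v)_{v\in X\sqcup Y}$ and auxiliary variables, with two properties:
\begin{enumerate}[label=(\roman*)]
\item the indicator vector of every stable set of $G$ extends to a solution;
\item every solution satisfies $x_a+x_b\le1$ for all $ab\in E'$.
\end{enumerate}
\end{definition}

Suppose $E=E_1\cup\dots\cup E_r$, and take systems for $E_1,\dots,E_r$ with disjoint auxiliary variables. Together with $0\le x\le1$, they form an extended formulation of $\STAB(G)$. Indeed, the projection is convex and contains all stable sets by (i), and it is contained in~\eqref{eq:stab} by (ii). All systems below have coefficients in $\{0,\pm1\}$.

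\subsection{The table lemma}

A \emph{table} on a vertex set $U$ is a partition of $U$ into possibly empty slots $J_1,\dots,J_s$, together with a family $\cT_j$ of subsets of $J_j$ for each $j\in[s]$. Its \emph{weight} is $\tau:=\sum_j|\cT_j|$. The table \emph{captures} a stable set $I$ if $I\cap J_j\in\cT_j$ for every $j$. Relative to a rectangle $U\times W$, the \emph{cost} of a table on $U$ is $\tau+s|W|+|U|$, and the cost of a table on $W$ is defined symmetrically.

\begin{lemma}\label{lem:table}
Let $U\times W$ be a nonempty rectangle. Suppose we are given tables, each on $U$ or on $W$, such that every stable set of $G$ is captured by at least one of them. Then $E(U,W)$ has a system whose size is at most a constant times the total cost of the tables, and it can be written down in time polynomial in $n$ and that cost.
\end{lemma}
\begin{proof}
For the $i$th table, introduce variables $\gamma_i$, $x^i_v$ for $v\in U\cup W$, and $p^i_{j,T}$ for each slot $j$ and each $T\in\cT_j$. Impose
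\[
\sum_i\gamma_i=1,\qquad x_v=\sum_i x^i_v\quad(v\in U\cup W).
\]
If the table is on $U$, add the following constraints for each slot $j$:
\begin{align}
p^i_{j,T}\ge0\quad(T\in\cT_j),\qquad \sum_{T\in\cT_j}p^i_{j,T}&=\gamma_i, \label{eq:t1}\\
\sum_{T\in\cT_j:\ a\in T}p^i_{j,T}&=x^i_a &&(a\in J_j), \label{eq:t2}\\
x^i_b+\sum_{T\in\cT_j:\ T\cap N(b)\neq\emptyset}p^i_{j,T}&\le\gamma_i &&(b\in W). \label{eq:t3}
\end{align}
If the table is on $W$, exchange the roles of the two sides. The bounds on the size and the running time are immediate.

Let $I$ be a stable set, captured by table $i$, say on $U$. Set $\gamma_i=1$, let $x^i$ be the indicator vector of $I\cap(U\cup W)$, and set $p^i_{j,I\cap J_j}=1$ for each $j$. Set all other auxiliary variables to $0$. Only~\eqref{eq:t3} needs comment. Its sum is at most $1$, and it is $0$ when $b\in I$, because then $I\cap J_j$ contains no neighbor of $b$.

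Conversely, take a solution and an edge $ab\in E(U,W)$. Suppose table $i$ is on $U$, with $a\in J_j$. Every set containing $a$ meets $N(b)$, so \eqref{eq:t1}--\eqref{eq:t3} give $x^i_a+x^i_b\le\gamma_i$. The same holds for tables on $W$. Summing over $i$ gives $x_a+x_b\le1$.
\end{proof}

\subsection{Graphs with small \texorpdfstring{$\abip$}{alpha\_b}}

Combining Lemma~\ref{lem:table} with a perfect hash family~\cite{FK} gives our second theorem.

\thmtypical*
\begin{proof}
We may assume that $X$ and $Y$ are nonempty. Assign each vertex of $X$ independently to one of $t^2$ slots. A fixed set of at most $t$ vertices lands in distinct slots with probability at least $1-\binom t2/t^2\ge1/2$. There are at most $(n+1)^t$ such sets. By the union bound, there are $r:=\lceil t\lg(n+1)\rceil+1$ partitions of $X$ such that each of these sets is separated by one of them.

Turn each partition into a table by listing, for each slot, the empty set and the singletons. Each table has cost $O(nt^2)$. Do the same for $Y$. Every stable set has at most $t$ vertices on one of the two sides, so one of the $2r$ tables captures it. Lemma~\ref{lem:table} gives a system for $E$ of size $O(nt^3\lg n)$.

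For a random graph with $n$ vertices on each side, let $t:=\lceil2\lg n\rceil$. Then
\[
\Pr[\abip(G)\ge t]\le\binom nt^2 2^{-t^2}\le\frac1{(t!)^2}=o(1).\qedhere
\]
\end{proof}

\subsection{Sparse edge sets}

From now on, write $L:=\lg n$ and $\lambda:=\lg\lg n$, and assume that $n$ exceeds a sufficiently large constant. The next lemma is a simple form of Nechiporuk's bound for sparse matrices~\cite{Nechiporuk,FM}.

\begin{lemma}\label{lem:sparse}
Every $E'\subseteq E$ has a system of size $O(|E'|\lambda/L+n^2/L^2)$, which can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Let $k:=\lceil L^2\rceil$ and $t:=\lfloor L/(2\lg(k+1))\rfloor=\Theta(L/\lambda)$. Split $X$ into at most $\lceil n/k\rceil$ blocks of size at most $k$. For each $b\in Y$ and each block, split the $E'$-neighbors of $b$ in that block into \emph{chunks} of size $t$ and at most one smaller chunk.

For each set $T$ that occurs as a chunk, introduce a variable $z_T$ and the inequalities $x_a\le z_T$ for $a\in T$. Whenever $T$ is a chunk of $b$, add $z_T+x_b\le1$. These imply the inequalities of $E'$. A stable set $I$ satisfies them if we set $z_T=1$ when $I$ meets $T$, and $z_T=0$ otherwise.

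There are at most $\lceil n/k\rceil(k+1)^t\le n^{3/2}$ distinct chunks, so there are at most $tn^{3/2}$ inequalities of the first kind. There are at most $|E'|/t+n\lceil n/k\rceil$ of the second kind.
\end{proof}

\section{Formulations for Arbitrary Bipartite Graphs}\label{sec:main}

In this section, we prove Theorem~\ref{thm:main}. We use the parameters
\[
q:=\left\lfloor\frac{L}{240\lambda^2}\right\rfloor,\quad
\ell:=\left\lfloor\frac{L}{10\lambda}\right\rfloor,\quad
f:=\left\lfloor\frac{\ell}{2\lambda}\right\rfloor,\quad
K:=\frac{q\ell}{6},\quad
\theta:=\frac{\lambda}{f},\quad
\delta:=L^{-40}.
\]
Here $K=\Theta(L^2/\lambda^3)$ is the expected size of a slot, $\ell$ is the largest load that is always tabulated, and $\theta=\Theta(\lambda^3/L)$ is the density of the rectangles that we remove. For large $n$ we have $2\le K\le L^2$, $\theta<1$, $f\le\ell/2$, and $L/11\le\lambda\ell\le L/10$. Consequently,
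\begin{equation}\label{eq:params}
K^\ell\le n^{1/5},\qquad
K^f\le2^\ell,\qquad
(1-\theta)^f\le e^{-\lambda}<\frac1q,\qquad
(2K)^\ell\delta^{\ell-f}\le L^{-17\ell}\le n^{-3/2}.
\end{equation}

The main step is the following dichotomy.

\begin{lemma}[Two tables or a sparse rectangle]\label{lem:dichotomy}
Let $U\subseteq X$ and $W\subseteq Y$ with $|U|,|W|\ge\sqrt n$. In expected polynomial time, one can find either
\begin{enumerate}[label=(\alph*)]
\item sets $U'\subseteq U$ and $W'\subseteq W$ with $|U'|\ge\delta|U|$, $|W'|\ge|W|/q$, and $|E(U',W')|\le\theta|U'||W'|$; or
\item a system for $E(U,W)$ of size $O(|U||W|/K)$.
\end{enumerate}
\end{lemma}

Before proving Lemma~\ref{lem:dichotomy}, we show that it implies the theorem.

\subsection{Decomposing the graph}

\thmmain*
\begin{proof}
For bounded $n$ we use~\eqref{eq:stab}, so assume that $n$ is large. We partition $X\times Y$ by a recursive procedure. On a rectangle $R=U\times W$, it does the following.
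\begin{enumerate}
\item If $|R|<n^{3/2}$, declare $R$ \emph{small}.
\item Otherwise, both sides of $R$ have size at least $\sqrt n$, and we apply Lemma~\ref{lem:dichotomy}. In case (b), declare $R$ \emph{finished}.
\item In case (a), declare $U'\times W'$ \emph{sparse}, and recurse on $(U\setminus U')\times W$ and $U'\times(W\setminus W')$.
\end{enumerate}
The sparse rectangles are nonempty and pairwise disjoint, so step 3 occurs at most $n^2$ times. Hence the procedure runs in expected polynomial time.

We claim that the small rectangles contain at most $n^2/L^2$ pairs in total. Let $\eta:=1/(60q\lambda)$, so that $4\lambda/L\le\eta\le1/2$. Consider the sum of $|R|^{1-\eta}$ over all rectangles of the current partition that are not sparse. We show that step 3 does not increase this sum.

Write $\alpha:=|U'|/|U|\in[\delta,1]$ and $\beta:=|W'|/|W|\in[1/q,1]$. The two new rectangles have sizes $(1-\alpha)|R|$ and $\alpha(1-\beta)|R|$. By concavity, $(1-\alpha)^{1-\eta}\le1-(1-\eta)\alpha$. Since $\ln(1/\delta)\le28\lambda$ and $1/(2q)=30\lambda\eta$, we also have
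\[
\bigl(\alpha(1-\beta)\bigr)^{1-\eta}
\le\alpha\,\delta^{-\eta}e^{-(1-\eta)/q}
\le\alpha\,e^{28\lambda\eta-30\lambda\eta}
\le\alpha\,e^{-2\eta}
\le(1-\eta)\alpha.
\]
The two bounds add up to $1$, as required. The sum is initially at most $n^{2(1-\eta)}$, and therefore
\[
\sum_{R\text{ small}}|R|
\le n^{3\eta/2}\sum_{R\text{ small}}|R|^{1-\eta}
\le n^{2-\eta/2}
\le\frac{n^2}{L^2}.
\]

It follows that the small and sparse rectangles contain at most $n^2/L^2+\theta n^2=O(\theta n^2)$ edges. By Lemma~\ref{lem:sparse}, these edges have a system of size
\[
O\!\left(\frac{\theta\lambda n^2}{L}+\frac{n^2}{L^2}\right)=O\!\left(\frac{n^2\lambda^4}{L^2}\right).
\]
The finished rectangles are pairwise disjoint, so their systems have total size $O(n^2/K)=O(n^2\lambda^3/L^2)$. Adding $0\le x\le1$ to all these systems gives the formulation.
\end{proof}

\subsection{Dominating subsets}

Fix $U$ and $W$ as in Lemma~\ref{lem:dichotomy}. For $F\subseteq U$, define
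\[
C(F):=W\setminus N(F),\qquad
D(F):=\bigl\{a\in U:|N(a)\cap C(F)|\le\theta\,|C(F)|\bigr\}.
\]
If a stable set $I$ contains $F$, then $I\cap W\subseteq C(F)$.

Call $F$ \emph{dominating} if $|C(F)|<|W|/q$. Call $F$ a \emph{witness} if it is not dominating and $|D(F)|\ge\delta|U|$. A witness gives outcome (a) of Lemma~\ref{lem:dichotomy}, with $U':=D(F)$ and $W':=C(F)$. Finally, call an $\ell$-element subset of $U$ \emph{bad} if none of its subsets of size at most $f$ is dominating or a witness.

\begin{lemma}\label{lem:bad}
There are at most $(2|U|)^\ell\delta^{\ell-f}$ bad sets.
\end{lemma}
\begin{proof}
List a bad set as $a_1,\dots,a_\ell$. Start with $F=\emptyset$, and for $i=1,\dots,\ell$, add $a_i$ to $F$ if $a_i\notin D(F)$. Each addition multiplies $|C(F)|$ by at most $1-\theta$. After $f$ additions, $F$ would be dominating by~\eqref{eq:params}, which is impossible for a subset of a bad set. So there are fewer than $f$ additions. At every step, $F$ is neither dominating nor a witness, and hence $|D(F)|<\delta|U|$.

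Now count the possible lists. There are at most $2^\ell$ choices for the set of steps at which an addition occurs. Given this set and $a_1,\dots,a_{i-1}$, the current $F$ is determined. Thus $a_i$ has at most $|U|$ choices if it is added, and fewer than $\delta|U|$ choices if it is not. The second case occurs at least $\ell-f$ times.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dichotomy}}

We use one elementary fact twice. Suppose that each element of a set of size $m$ is assigned independently and uniformly to one of $s$ slots. Then, for every $j\ge0$, the expected number of pairs $(J,T)$, where $J$ is a slot and $T\subseteq J$ has size $j$, is
\begin{equation}\label{eq:expect}
\binom mj s^{1-j}\le s\,\frac{(m/s)^j}{j!}.
\end{equation}
In particular, if $m/s\le K$, then the expected number of such pairs with $|T|\le h$ is at most $2sK^h$.

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
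Let $s:=\lceil|U|/K\rceil$ and $s':=\lceil|W|/K\rceil$. Since $|U|,|W|\ge\sqrt n\ge K$, we have $s\le2|U|/K$ and $s'\le2|W|/K$.

\medskip\noindent\textbf{The table on $U$.}
Assign the vertices of $U$ to $s$ slots at random. We require that
\begin{enumerate}[label=(\roman*)]
\item there are at most $16sK^\ell$ pairs $(J,T)$ with $T\subseteq J$ and $|T|\le\ell$;
\item there are at most $16sK^f$ pairs $(J,F)$ with $F\subseteq J$ and $|F|\le f$;
\item no slot contains a bad set.
\end{enumerate}
By~\eqref{eq:expect} and Markov's inequality, each of (i) and (ii) fails with probability at most $1/8$. A fixed $\ell$-element set lies within one slot with probability $s^{1-\ell}$. So, by Lemma~\ref{lem:bad} and~\eqref{eq:params}, condition (iii) fails with probability at most
\[
(2|U|)^\ell\delta^{\ell-f}s^{1-\ell}\le s\,(2K)^\ell\delta^{\ell-f}\le n^{-1/2}.
\]
Thus all three conditions hold with probability at least $1/2$.

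Conditions (i) and (ii) can be checked from the sizes of the slots. Once (i) holds, there are only polynomially many sets to examine for (iii), and each has at most $2^\ell\le n$ subsets. We resample until all three conditions hold.

Next, we examine every set $F$ of size at most $f$ that lies within a slot. If one of them is a witness, we return outcome (a). Assume from now on that none is. The table on $U$ lists, for each slot, all of its subsets of size at most $\ell$. By (i) and~\eqref{eq:params}, its weight is at most $16sK^\ell\le16s|W|$. Since $|U|\le sK\le s|W|$, its cost is $O(s|W|)=O(|U||W|/K)$.

\medskip\noindent\textbf{The table on $W$.}
Define the family of \emph{containers}
\[
\cC:=\bigl\{C(F): F\text{ lies within a slot of }U,\ |F|\le f,\ F\text{ is dominating}\bigr\}.
\]
By (ii) and~\eqref{eq:params}, $|\cC|\le16s\cdot2^\ell$. Each $C\in\cC$ satisfies $|C|<|W|/q$, and so $|C|/s'\le K/q=\ell/6$.

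Assign the vertices of $W$ to $s'$ slots at random. For each slot $Z$, the table on $W$ lists all $T\subseteq Z$ such that $|T|\le\ell$ or $T$ is contained in some container. By~\eqref{eq:expect}, the expected number of listed sets of size at most $\ell$ is at most $2s'K^\ell$. For a fixed container $C$, apply~\eqref{eq:expect} with $m=|C|$. The expected number of pairs $(Z,T)$ with $T\subseteq Z\cap C$ and $|T|>\ell$ is at most
\[
s'\sum_{j>\ell}\frac{(\ell/6)^j}{j!}
\le s'\sum_{j>\ell}\left(\frac{e\ell}{6j}\right)^{j}
\le s'\sum_{j>\ell}2^{-j}
=s'2^{-\ell}.
\]
Count each set of size greater than $\ell$ once for every container that contains it. This gives an upper bound on the weight of the table, whose expectation is at most
\[
2s'K^\ell+|\cC|\,s'2^{-\ell}\le2s'K^\ell+16ss'\le18s'|U|.
\]
This upper bound can be computed from the numbers $|Z|$ and $|Z\cap C|$. We resample until it is at most $36s'|U|$, which takes at most two attempts in expectation, and then write out the table. Its cost is $O(s'|U|)=O(|U||W|/K)$.

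\medskip\noindent\textbf{Every stable set is captured.}
Let $I$ be a stable set of $G$. If $|I\cap J|\le\ell$ for every slot $J$ of $U$, then the table on $U$ captures $I$.

Otherwise, $I$ contains an $\ell$-element subset of some slot of $U$. By (iii), this subset is not bad, so it has a subset $F$ of size at most $f$ that is dominating or a witness. No such set is a witness, so $F$ is dominating and $C(F)\in\cC$. Since $I$ is stable and contains $F$, we have $I\cap W\subseteq C(F)$. Hence $I\cap Z$ is listed for every slot $Z$ of $W$, and the table on $W$ captures $I$.

Applying Lemma~\ref{lem:table} to the two tables gives outcome (b).
\end{proof}

\section{A Counting Lower Bound}\label{sec:counting}

The constraints~\eqref{eq:t1}--\eqref{eq:t3} can involve many variables, whereas a formulation from a biclique cover has only two per inequality. We finish by showing that wide constraints cannot be avoided if the coefficients are to stay small. The argument is the usual count for Boolean circuits; its analogue for CNF encodings appears in~\cite{KPS}.

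\begin{proposition}\label{prop:counting}
Fix $c\ge1$. Almost all bipartite graphs $G$ with $n$ vertices on each side have the following property. Suppose an extended formulation of $\STAB(G)$ has size $m$, has at most $w$ variables in each constraint, and has integer coefficients and right-hand sides of absolute value at most $n^c$. Then $mw=\Omega_c(n^2/\lg n)$.
\end{proposition}
\begin{proof}
Consider such a formulation with $mw\le n^2$. It mentions at most $n^2$ auxiliary variables, which we may name from a fixed list. Each constraint can then be written with $O_c(w\lg n)$ bits, and the whole formulation with $O_c(mw\lg n)$ bits. So, for a small enough $\varepsilon=\varepsilon(c)>0$, at most $2^{n^2/2}$ polytopes have such a formulation with $mw\le\varepsilon n^2/\lg n$. The $2^{n^2}$ graphs have distinct stable set polytopes, and the claim follows.
\end{proof}

Together with Theorem~\ref{thm:typical}, this shows that for almost all bipartite graphs, allowing wide constraints reduces the size from $\Theta(n^2/\lg n)$ to $O(n\lg^4 n)$. It also shows where hard graphs must be sought: any graph with $\xc(\STAB(G))\ge n^{1+\varepsilon}$ has a stable set with $\Omega(n^{\varepsilon/3}/\lg n)$ vertices on each side.

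\begin{thebibliography}{99}

\bibitem{AFFHM} M.~Aprile, Y.~Faenza, S.~Fiorini, T.~Huynh, and M.~Macchia. Extension complexity of stable set polytopes of bipartite graphs. In \emph{WG}, 2017. arXiv:1702.08741.

\bibitem{ADKF} V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod, and I.~A. Faradzev. On economical construction of the transitive closure of an oriented graph. \emph{Doklady Akademii Nauk SSSR}, 194, 1970.

\bibitem{Balas} E.~Balas. Disjunctive programming: properties of the convex hull of feasible points. \emph{Discrete Applied Mathematics}, 89, 1998.

\bibitem{BW} N.~Bansal and R.~Williams. Regularity lemmas and combinatorial algorithms. In \emph{FOCS}, 2009.

\bibitem{CES} F.~R.~K. Chung, P.~Erd\H{o}s, and J.~Spencer. On the decomposition of graphs into complete bipartite subgraphs. In \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983.

\bibitem{FM} T.~Feder and R.~Motwani. Clique partitions, graph compression and speeding-up algorithms. \emph{Journal of Computer and System Sciences}, 51, 1995.

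\bibitem{FKPT} S.~Fiorini, V.~Kaibel, K.~Pashkovich, and D.~O. Theis. Combinatorial bounds on nonnegative rank and extended formulations. \emph{Discrete Mathematics}, 313, 2013. arXiv:1111.0444.

\bibitem{FK} M.~L. Fredman and J.~Koml\'os. On the size of separating systems and families of perfect hash functions. \emph{SIAM Journal on Algebraic and Discrete Methods}, 5, 1984.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HT} P.~Hrube\v{s} and N.~Talebanfard. On the extension complexity of polytopes separating subsets of the Boolean cube. arXiv:2105.11996, 2021.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Mathematics}, 41, 1982.

\bibitem{KPS} A.~Krapivin, B.~Przybocki, and B.~Subercaseaux. The CNF encoding complexity of Boolean functions. arXiv:2611.05614, 2026.

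\bibitem{Lupanov} O.~B. Lupanov. On rectifier and contact-rectifier schemes. \emph{Doklady Akademii Nauk SSSR}, 111, 1956.

\bibitem{Martin} R.~K. Martin. Using separation algorithms to generate mixed integer model reformulations. \emph{Operations Research Letters}, 10, 1991.

\bibitem{Nechiporuk} E.~I. Nechiporuk. Rectifier networks. \emph{Doklady Akademii Nauk SSSR}, 148, 1963.

\bibitem{Stanley} R.~P. Stanley. Two poset polytopes. \emph{Discrete \& Computational Geometry}, 1, 1986.

\bibitem{Tuza} Z.~Tuza. Covering of graphs by complete bipartite subgraphs; complexity of 0--1 matrices. \emph{Combinatorica}, 4, 1984.

\bibitem{Yannakakis} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{Journal of Computer and System Sciences}, 43, 1991.

\end{thebibliography}

\end{document}
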